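\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Box norms and $L_p$ graphons: sharp von Neumann theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classification}: 05C35, 05C65, 26D15, 94A17.}
\thanks{\textit{Key words}: sparse hypergraphs, box norms, counting lemmas, entropy.}

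\begin{abstract}
We show that the generalized von Neumann theorem for $L_p$ graphons of Dodos, Kanellopoulos and Karageorgos needs no linear forms
condition. For $p\ge2$ we find its exact range: it holds for the $\ell$-box norms and all graphs of maximum degree $\Delta$ if and only if
$p(\ell-1)\ge\Delta-1$. For $1<p<2$ this criterion fails, and we prove a version for rectangular box norms whose size is optimal up to an
absolute constant. We also extend the theorem to all uniform hypergraphs.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Overview}

Let $\calg$ be a graph of maximum degree $\Delta$, and attach a probability space to each vertex and a function $f_e$ of two variables to
each edge $e$. A \emph{generalized von Neumann theorem} asserts that the average $\Lambda_\calg(f)$ of $\prod_{e\in\calg}f_e$ is small as soon
as one factor is small in a box norm. For unbounded functions such a theorem was proved by Dodos, Kanellopoulos and Karageorgos
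\cite[Theorem 3.1]{DKK}. Its conclusion is that, for every $e\in\calg$,
\begin{equation}\label{e1.1}
|\Lambda_\calg(f)|\le C\,\|f_e\|_{\square_\ell}\prod_{e'\in\calg\setminus\{e\}}\|f_{e'}\|_{\square_{\ell,p}}
\end{equation}
where $p>1$ and $\ell$ is an even integer (the norms are defined in Subsection 1.2). It has two hypotheses. The first is that
\begin{equation}\label{e1.2}
p\ge\Big(1+\frac1{\ell-1}\Big)^{\Delta-1}.
\end{equation}
The second is a \emph{linear forms condition}: once the functions are normalized so that $\|f_{e'}\|_{\square_{\ell,p}}=1$, every subproduct
of $\prod_{e'\in\calg}f_{e'}$ has $L_p$ norm at most $C$.

We prove that the second hypothesis can be deleted, with $C=1$, and that the first can be relaxed. For $p\ge2$ the answer is exact
(Theorem \ref{t3.1}): inequality \eqref{e1.1} holds for all graphs of maximum degree $\Delta$ if and only if
\begin{equation}\label{e1.3}
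p\ge\frac{\Delta-1}{\ell-1}.
\end{equation}
For the Gowers box norm, which is the case $\ell=2$, this replaces the requirement $p\ge2^{\Delta-1}$ by $p\ge\max\{2,\Delta-1\}$.

The restriction $p\ge2$ cannot be weakened, since for each $p<2$ condition \eqref{e1.3} is insufficient when $\Delta$ is large. In the range
$1<p<2$ we prove an estimate stronger than \eqref{e1.1} (Theorem \ref{t3.2}). There $f_e$ is measured by an operator norm, and the other factors
by norms built on a grid with about $\Delta\times\Delta/(p-1)$ cells. The operator norm is optimal, and both the short side and the area of the
grid are optimal up to absolute constants (Proposition \ref{p3.3}). One question is left open: if the grid is required to be square, then we do
not determine the order of the least admissible $\ell$ as $p\to1$.

Section 2 contains the entropy estimates on which all the proofs rest. The results on graphs are stated, and compared with earlier work, in
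Section 3. In Section~4 we state the extension to uniform hypergraphs (Theorem \ref{t4.1}) and deduce a counting lemma for the cut norm.
The three theorems are proved in Sections 5--7.

\subsection{Background material}

We write $[n]=\{1,\dots,n\}$ and $\ell'=\ell/(\ell-1)$. Let $X_1,\dots,X_n$ be probability spaces, and for $S\subseteq[n]$ let
$\bbx_S=\prod_{i\in S}X_i$. The sign $\int$ refers to the given measures and their products, while $\ave$ is reserved for auxiliary random
variables. All functions are real-valued and measurable. For a hypergraph $\calh$ on $[n]$ and functions $f_e\colon\bbx_e\to\rr$ $(e\in\calh)$
we put
\[ \Lambda_\calh(f)=\int\prod_{e\in\calh}f_e(\bx_e)\,d\bx. \]

Let $\ell\ge2$ be even and $1\le p<\infty$. The \emph{$\ell$-box norm} \cite{Ha} and the \emph{$(\ell,p)$-box norm} \cite{DKK} of
$f\colon\bbx_e\to\rr$ are
\[ \|f\|_{\square_\ell}=\Big(\int_{\bbx_e^\ell}\prod_{\omega\in[\ell]^e}f\big((x_i^{(\omega_i)})_{i\in e}\big)\Big)^{1/\ell^{|e|}}
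\quad\text{and}\quad \|f\|_{\square_{\ell,p}}=\big\||f|^p\big\|_{\square_\ell}^{1/p}, \]
and $\|f\|_{\square_{\ell,\infty}}=\|f\|_{L_\infty}$. The $(\ell,p)$-box norm satisfies the triangle inequality and is nondecreasing in $p$
\cite[Proposition 2.3]{DKK}. If $|e|\ge2$ and $j\in e$, then for $\bs\in X_j^\ell$ let $f^{\bs}=\prod_{\omega=1}^\ell f(\,\cdot\,,s_\omega)$,
a function on $\bbx_{e\setminus\{j\}}$. Fubini's theorem gives
\begin{equation}\label{e1.4}
\int\|f^{\bs}\|_{\square_\ell}^{\ell^{|e|-1}}\,d\bs=\|f\|_{\square_\ell}^{\ell^{|e|}}.
\end{equation}

For functions of two variables we need two more quantities. If $k,\ell$ are any positive integers and $g\ge0$, set
\[ t_{k,\ell}(g)=\int\Big(\int\prod_{\omega=1}^\ell g(x,s_\omega)\,dx\Big)^k d\bs. \]
The \emph{rectangular box norm} of $f$ is
\[ \|f\|_{\square_{k\times\ell,p}}=\max\big\{t_{k,\ell}(|f|^p),\,t_{\ell,k}(|f|^p)\big\}^{1/(pk\ell)}. \]
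It does not depend on the order of the two variables, it is nondecreasing in $k$ and $\ell$ by Jensen's inequality, and it equals
$\|f\|_{\square_{\ell,p}}$ when $k=\ell$. Next, if $q$ is the conjugate exponent of $p$, then
\[ \|f\|_{L_p\to L_q}=\sup\Big\{\Big|\iint f(s,t)\,g(s)\,h(t)\,ds\,dt\Big|:\|g\|_{L_p},\|h\|_{L_p}\le1\Big\}. \]
By \cite[Proposition 2.1(d)]{DKK}, we have $\|f\|_{L_p\to L_q}\le\|f\|_{\square_\ell}$ for every even $\ell\ge q$.

In our theorems it is understood that the norms on the right-hand side are finite, and remain so when each function is replaced by its absolute
value. The integrability of $\prod_e f_e$ is part of the conclusion. It follows by running the proof first for the functions $|f_e|$, and this also
justifies every use of Fubini's theorem.


\section{Entropy and box norms}

\subsection{Basic properties}

Call a function \emph{tame} if it takes values in a compact subinterval of $(0,\infty)$. A random vector $\xi$ with values in a finite product of
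probability spaces is \emph{tame} if it has a tame density $\rho$ with respect to the product measure. Subvectors and conditional laws of a tame
vector are tame. We write
\[ D(\xi)=\ave\log\rho(\xi)\quad\text{and}\quad D(\xi\,|\,\eta)=D(\xi,\eta)-D(\eta) \]
for the relative entropy and its conditional version; the empty vector has relative entropy zero. The following facts are standard.

\begin{prop}\label{p2.1}
Let $(\xi,\eta,\zeta)$ be tame, where $\eta$ may be empty.
\begin{enumerate}
\item[(a)] For every tame $g$ we have $\ave\log g(\xi,\eta)\le D(\xi\,|\,\eta)+\ave\log\int g(x,\eta)\,dx$. Equality holds if the conditional
density of $\xi$ given $\eta$ is proportional to $g(\,\cdot\,,\eta)$.
\item[(b)] We have $0\le D(\xi)\le D(\xi\,|\,\eta)\le D(\xi\,|\,\eta,\zeta)$.
\item[(c)] If $\xi=(\xi_1,\dots,\xi_m)$, then $\sum_iD(\xi_i\,|\,\eta)\le D(\xi\,|\,\eta)$. Equality holds if the $\xi_i$ are conditionally
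independent given $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Jensen's inequality. For (b), apply (a) with $g$ equal to $1$, to the density of $\xi$, and to the conditional density of $\xi$ given
$\eta$, respectively. Part (c) follows from (b) and the chain rule $D(\xi\,|\,\eta)=\sum_iD(\xi_i\,|\,\eta,\xi_1,\dots,\xi_{i-1})$.
\end{proof}

Let $(\xi_i)_{i\in R}$ be a tame vector. For $S\subseteq R$ and $j\notin S$ we abbreviate $\xi_S=(\xi_i)_{i\in S}$, $D(S)=D(\xi_S)$ and
$D(j\,|\,S)=D(\xi_j\,|\,\xi_S)$. If $R$ is linearly ordered and $c_i=D(i\,|\,\{j:j<i\})$, then the chain rule and part (b) above give
\begin{equation}\label{e2.1}
c_i\ge0,\qquad D(R)=\sum_{i\in R}c_i,\qquad D(S)\le\sum_{i\in S}c_i\quad(S\subseteq R).
\end{equation}

We also need a randomized form of \eqref{e2.1}. Let $(T_i)_{i\in R}$ be independent and uniformly distributed in $[0,1]$, let
$R_t=\{i\in R:T_i\le t\}$, and define
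\begin{equation}\label{e2.2}
a_i(t)=\ave\,D(i\,|\,R_t\setminus\{i\})\quad\text{and}\quad\bar a_i(\beta)=\frac1\beta\int_0^\beta a_i(t)\,dt\quad(0<\beta\le1).
\end{equation}
Here the expectation is over the random set $R_t$. Both $a_i$ and $\bar a_i$ are nonnegative and nondecreasing.

\begin{lem}\label{l2.2}
We have $D(R)=\sum_{i\in R}\bar a_i(1)$, and for every $S\subseteq R$ and $0<\beta\le1$,
\[ \ave\,D(S\cap R_\beta)\le\beta\sum_{i\in S}\bar a_i(\beta). \]
\end{lem}

\begin{proof}
Apply the chain rule to $S\cap R_\beta$ in increasing order of the $T_i$, and condition the $i$-th term on $T_i=t$. This gives
\[ \ave\,D(S\cap R_\beta)=\sum_{i\in S}\int_0^\beta\ave\,D\big(i\,|\,(S\cap R_t)\setminus\{i\}\big)\,dt. \]
The integrand is at most $a_i(t)$, with equality when $S=R$.
\end{proof}

\subsection{Stars}

The next lemma brings in the box norms. It is a weighted form of the local step in the arguments of Kahn \cite{Ka} and of Galvin and
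Tetali \cite{GT}.

\begin{lem}\label{l2.3}
Let $k,\ell$ be positive integers, $1\le p<\infty$, $j\in[n]$ and $S\subseteq[n]\setminus\{j\}$ with $|S|\le k$. For each $i\in S$ let $f_i$ be
a tame function on $X_i\times X_j$ with $\|f_i\|_{\square_{k\times\ell,p}}\le1$.
\begin{enumerate}
\item[(a)] If $(\xi_S,\eta)$ is a tame vector in $\bbx_S\times X_j^\ell$, then
\[ p\sum_{i\in S}\sum_{\omega=1}^\ell\ave\log f_i(\xi_i,\eta_\omega)\le D(S)+D(\eta\,|\,\xi_S)-\Big(1-\frac{|S|}k\Big)D(\eta). \]
\item[(b)] If $(\xi_S,\xi_j)$ is a tame vector in $\bbx_S\times X_j$, then
\[ p\ell\sum_{i\in S}\ave\log f_i(\xi_i,\xi_j)\le D(S)+\ell\,D(j\,|\,S). \]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $G_i(\bs)=\int\prod_\omega f_i(x,s_\omega)^p\,dx$, so that $\int G_i^k\le1$. Two applications of Proposition \ref{p2.1}(a) yield
\[ p\sum_\omega\ave\log f_i(\xi_i,\eta_\omega)\le D(\xi_i\,|\,\eta)+\ave\log G_i(\eta)\le D(\xi_i\,|\,\eta)+\frac1kD(\eta). \]
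Sum over $i\in S$, and use that $\sum_iD(\xi_i\,|\,\eta)\le D(\xi_S\,|\,\eta)=D(S)+D(\eta\,|\,\xi_S)-D(\eta)$.

(b) Apply (a) with $\eta_1,\dots,\eta_\ell$ conditionally independent copies of $\xi_j$ given $\xi_S$. Then
$D(\eta\,|\,\xi_S)=\ell\,D(j\,|\,S)$, and the last term in (a) can be dropped.
\end{proof}

\subsection{Normalization}

We will repeatedly bound an iterated integral $Z$ of nonnegative functions by a product of norms, the two sides having the same homogeneity in each
function. It suffices to do this for tame functions. Indeed, replace each function $f$ by $\min\{f,M\}+\delta$, let $\delta\to0$ using bounded
convergence, and let $M\to\infty$ using monotone convergence. After rescaling, all the norms equal $1$ and the goal is to show that $\log Z\le0$.


\section{Generalized von Neumann theorems for $L_p$ graphons}

\subsection{Earlier work}

If $p\ge\Delta$, then $\Lambda_\calg$ is bounded on $L_p$ by Finner's inequality \cite{Fi}, and for $p>\Delta$ Borgs, Chayes, Cohn and Zhao
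\cite{BCCZ} deduced from this a counting lemma for the cut norm. For $p<\Delta$ the $L_p$ norms are not enough, and this is the reason for the
$(\ell,p)$-box norms in \cite{DKK}.

For \emph{nonnegative} functions there is a long line of bounds in terms of complete bipartite graphs. Kahn \cite{Ka} and Galvin and
Tetali \cite{GT} treated regular bipartite $\calg$ by entropy. Madiman and Tetali \cite{MT}, extending an argument of Kahn, counted homomorphisms
from an arbitrary graph by ordering its vertices, and Galvin \cite{Ga} used random orderings. We borrow all of these ideas. Sah, Sawhney, Stoner and
Zhao \cite{SSSZ} proved a sharp inequality for triangle-free $\calg$, which implies that
$\Lambda_\calg(f)\le\prod_e\|f_e\|_{\square_{\Delta\times\Delta,1}}$; they also showed that their inequality fails for every graph containing a
triangle. In another direction, norms built on rectangular grids are a main tool of Kelley, Lovett and Meka \cite{KLM}, and of Filmus, Hatami,
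Hosseini and Kelman \cite{FHHK}. The counting lemma in \cite{FHHK} compares a sparse graph with a constant, and its parameters depend on the edge
density.

In the two theorems below the graph may contain triangles, the functions may be signed and unbounded, and nothing is assumed about their joint
behaviour.

\subsection{The first main result}

\begin{thm}\label{t3.1}
Let $\Delta$ be a positive integer, let $\ell\ge2$ be even and let $2\le p\le\infty$. Assume that $p(\ell-1)\ge\Delta-1$. Then for every graph
$\calg$ on $[n]$ of maximum degree at most $\Delta$, all functions $f_{e'}\colon\bbx_{e'}\to\rr$ $(e'\in\calg)$ and every $e\in\calg$ we have
\begin{equation}\label{e3.1}
|\Lambda_\calg(f)|\le\|f_e\|_{\square_\ell}\prod_{e'\in\calg\setminus\{e\}}\|f_{e'}\|_{\square_{\ell,p}}.
\end{equation}
Conversely, if $p(\ell-1)<\Delta-1$, then \eqref{e3.1} fails for the star with $\Delta$ edges, even if its right-hand side is multiplied by an
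arbitrary constant.
\end{thm}

The converse is immediate. Let every function be $\one_A(x_1)$, where $1$ is the centre of the star and $A$ has measure $a$. The two sides of
\eqref{e3.1} are then $a$ and $a^{1/\ell+(\Delta-1)/(p\ell)}$, and we let $a\to0$. Inequality \eqref{e3.1} is proved in Section 6.

\subsection{The second main result}

The next theorem, proved in Section 5, covers every $p>1$.

\begin{thm}\label{t3.2}
Let $1<p<\infty$, let $q$ be its conjugate exponent, and let $\Delta,\ell$ be positive integers with
\begin{equation}\label{e3.2}
(p-1)\,\ell\ge\min\Big\{\Delta-1,\ \frac\Delta2+1\Big\}.
\end{equation}
Then for every graph $\calg$ on $[n]$ of maximum degree at most $\Delta$, all functions $f_{e'}\colon\bbx_{e'}\to\rr$ $(e'\in\calg)$ and every
$e\in\calg$ we have
\begin{equation}\label{e3.3}
|\Lambda_\calg(f)|\le\|f_e\|_{L_p\to L_q}\prod_{e'\in\calg\setminus\{e\}}\|f_{e'}\|_{\square_{\Delta\times\ell,p}}.
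\end{equation}
In particular, \eqref{e3.1} holds if, in addition, $\ell$ is even and $\ell\ge\max\{\Delta,q\}$.
\end{thm}

Together, the two theorems contain \cite[Theorem 3.1]{DKK}. The case $\Delta=1$ is trivial, so let $\Delta\ge2$. By Bernoulli's inequality,
\eqref{e1.2} implies that $(p-1)(\ell-1)\ge\Delta-1$. If $p\ge2$, then Theorem \ref{t3.1} applies. If $p<2$, then \eqref{e3.2} holds and
$\ell\ge\max\{\Delta,q\}$, so Theorem \ref{t3.2} applies.

\subsection{Optimality for $p<2$}

Let $\calg$ be the disjoint union of $K_{\Delta+1}$ and an edge $e$, and let $f_e=1$. Any inequality of the form \eqref{e3.1} or \eqref{e3.3},
with a grid of size $k\times\ell$ and a constant $C$, then yields
\begin{equation}\label{e3.4}
\Lambda_{K_{\Delta+1}}(W)\le C\,\|W\|_{\square_{k\times\ell,p}}^{\binom{\Delta+1}2}\quad\text{for every bounded symmetric }W\ge0.
\end{equation}
Here $W$ is placed on every edge, and the underlying probability space is arbitrary.

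\begin{prop}\label{p3.3}
Let $1<p<2$ and $\Delta\ge2$.
\begin{enumerate}
\item[(a)] If \eqref{e3.4} holds for some $C$, then $\min\{k,\ell\}\ge\Delta/4$ and $k\ell\ge\dfrac{(\Delta-1)^2}{72(p-1)}$.
\item[(b)] There is $\ee=\ee(p)>0$ such that, for all sufficiently large $\Delta$, if \eqref{e3.4} holds with $k=\ell$ for some $C$, then
$p\ell\ge(1+\ee)\Delta$.
\item[(c)] Let $p<s\le2$ and let $s'$ be the conjugate exponent of $s$. If $\|f_e\|_{L_p\to L_q}$ is replaced by $\|f_e\|_{L_s\to L_{s'}}$, then
\eqref{e3.3} fails for the triangle, whatever the grid and the multiplicative constant.
\end{enumerate}
\end{prop}

The examples amplify by tensor powers a small discrepancy caused by triangles. This mechanism is taken from Sah, Sawhney, Tidor and
Zhao \cite{SSTZ}; see also Shao \cite{Sh} for an arithmetic version.

\begin{proof}
(a) Take $W=\one_{A\times A}$ and let the measure of $A$ tend to zero. We get
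\begin{equation}\label{e3.5}
\frac\Delta2\Big(\frac1k+\frac1\ell\Big)\le p,
\end{equation}
and so $\min\{k,\ell\}\ge\Delta/4$.

Applying \eqref{e3.4} to tensor powers of $W$ shows that it holds with $C=1$. By monotone convergence it then holds for unbounded $W$ too. Let
$W(x,y)=\exp(bxy)$ on $\rr$ with the standard Gaussian measure, where $b>0$ and $z\coloneqq p^2b^2k\ell<1$. For a graph with adjacency matrix
$\mathsf A$, the average of the product of $W$ over the edges is $\det(I-b\mathsf A)^{-1/2}$ if $I-b\mathsf A$ is positive definite, and is
infinite otherwise. In particular $t_{k,\ell}(W^p)=t_{\ell,k}(W^p)=(1-z)^{-1/2}$. Hence \eqref{e3.4} forces $b\Delta<1$ and
\begin{equation}\label{e3.6}
-\log(1-b\Delta)-\Delta\log(1+b)\le-\binom{\Delta+1}2\frac{\log(1-z)}{pk\ell}.
\end{equation}
The left-hand side equals $\sum_{j\ge2}(\Delta^j+(-1)^j\Delta)b^j/j$, which is at least
$\binom{\Delta+1}2b^2\big(1+\frac23(\Delta-1)b\big)$. Choose $b$ so that $z=(p-1)/p\le1/2$. Then $-\log(1-z)\le z(1+z)$, and the right-hand
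side is at most $\binom{\Delta+1}2b^2(2p-1)$. Therefore $(\Delta-1)b\le3(p-1)$, which says that $k\ell\ge(\Delta-1)^2/(9p^3(p-1))$.

(b) By \eqref{e3.5} we have $p\ell\ge\Delta$. If the assertion were false, then \eqref{e3.6} would hold along a sequence with $k=\ell$,
$\Delta\to\infty$ and $p\ell/\Delta\to1$. Fix $0<\beta<1$ and take $b=\beta/\Delta$. In the limit we obtain
\[ -\log(1-\beta)-\beta\le-\frac p2\log(1-\beta^2). \]
Since $p<2$, this is false for $\beta$ close to $1$.

(c) Give $\{-1,1\}$ the uniform measure and let $g_\lambda(x,y)=1+\lambda xy$. A nonempty bipartite graph with all degrees even has at least four
edges, so $t_{k,\ell}(g_\lambda)=1+O(\lambda^4)$ as $\lambda\to0$. Also $g_\lambda^p=c\,g_{\tilde\lambda}$ with $\tilde\lambda=O(\lambda)$ and
$c=1+\frac12p(p-1)\lambda^2+O(\lambda^4)$. Thus
\[ \|g_\lambda\|_{\square_{k\times\ell,p}}^2=1+(p-1)\lambda^2+O(\lambda^4). \]
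Place $g_{s-1}$ on $e$ and $g_\lambda$ on the other two edges. The average of the product is $1+(s-1)\lambda^2$, which is larger for small
$\lambda>0$. By Bonami's hypercontractive inequality \cite{Bo}, every tensor power of $g_{s-1}$ has $L_s\to L_{s'}$ norm $1$. Taking tensor powers
therefore makes the ratio of the two sides arbitrarily large.
\end{proof}

The functions $g_\lambda$ also show that the linear forms condition of \cite{DKK} is not a consequence of the other hypotheses. If $g_\lambda^{1/p}$
is placed on each edge of a triangle, then the $(\ell,p)$-box norms are $1+O(\lambda^4)$, while the product has $L_p$ norm $(1+\lambda^3)^{1/p}$.
For tensor powers the constant $C$ in \eqref{e1.1} supplied by \cite{DKK} thus tends to infinity.

For $1<p<2$ and $\Delta\ge2$, Theorem \ref{t3.2} allows a grid of area at most $4(\Delta-1)^2/(p-1)$, which matches part (a). For square grids
our results place the least $\ell$ for which \eqref{e3.1} holds between constant multiples of $\Delta/\sqrt{p-1}$ and $\Delta/(p-1)$. We do not
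know the correct power of $p-1$.


\section{Uniform hypergraphs}

\subsection{The third main result}

Two distinct vertices of a hypergraph are \emph{neighbours} if some edge contains both.

\begin{thm}\label{t4.1}
Let $r,\Delta$ be positive integers, let $\ell\ge2$ be even, and assume that
\begin{equation}\label{e4.1}
p\ge\frac\ell{\ell-1}\Big(1+\frac{\Delta-1}\ell\Big)^{r-1}.
\end{equation}
Let $\calh$ be an $r$-uniform hypergraph on $[n]$ in which every vertex has at most $\Delta$ neighbours. Then for all functions
$f_{e'}\colon\bbx_{e'}\to\rr$ $(e'\in\calh)$ and every $e\in\calh$ we have
\begin{equation}\label{e4.2}
|\Lambda_\calh(f)|\le\|f_e\|_{\square_\ell}\prod_{e'\in\calh\setminus\{e\}}\|f_{e'}\|_{\square_{\ell,p}}.
\end{equation}
\end{thm}

The proof is in Section 7. Let $r\ge2$. For any $p>1$, condition \eqref{e4.1} holds once $\ell\ge1+(r-1)\Delta/\log p$. For $p\ge2$ it holds once
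$\ell\ge C_r(1+\Delta p^{-1/(r-1)})$, where $C_r$ depends only on $r$, and this order is optimal. Indeed, take the complete $r$-uniform hypergraph
on $\Delta+1$ vertices, and place $\one_A(x_1)$ on the edges containing $1$ and the constant $1$ on the others. Letting the measure of $A$ tend to
zero, we see that \eqref{e4.2} forces $\binom\Delta{r-1}\le p\ell^{r-1}$.

\subsection{A counting lemma for the cut norm}

The \emph{cut norm} $\|f\|_{\mathrm{cut}}$ of $f\colon\bbx_e\to\rr$ is the supremum of $|\int_Af|$ over all sets $A=\bigcap_{i\in e}A_i$, where
$A_i\subseteq\bbx_e$ is measurable and does not depend on the $i$-th coordinate. The counting lemma of \cite[Corollary 3.5]{DKK} requires a linear
forms condition and closeness in the $\ell$-box norm. The truncation argument of \cite{BCCZ} now shows that closeness in the cut norm is enough.

\begin{cor}\label{c4.2}
Let $r\ge2$, let $\Delta,\ell,\calh$ be as in Theorem \emph{\ref{t4.1}}, and let $m=|\calh|\ge1$. Let $p_0$ be the right-hand side of
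\eqref{e4.1}; if $r=2$, one may instead take $p_0=\max\{2,\frac{\Delta-1}{\ell-1}\}$. Let $\gamma,\ee>0$ and $p=(1+\gamma)p_0$. Suppose that
$\|f_e\|_{\square_{\ell,p}}\le1$, $\|g_e\|_{\square_{\ell,p}}\le1$ and $\|f_e-g_e\|_{\mathrm{cut}}\le\ee$ for every $e\in\calh$. Then
\[ |\Lambda_\calh(f)-\Lambda_\calh(g)|\le m(2m+2^r)\,\ee^{\gamma/(m-1+\gamma)}. \]
\end{cor}

\begin{proof}
By telescoping, the difference is a sum of $m$ terms $\Lambda_\calh(h)$, in each of which $h_e=f_e-g_e$ for one edge $e$ and
$h_{e'}\in\{f_{e'},g_{e'}\}$ for the others. Fix such a term and let $M>0$. We have $\|h_e\|_{\square_\ell}\le2$, and for $e'\ne e$,
\[ \|h_{e'}\one_{[|h_{e'}|>M]}\|_{\square_{\ell,p_0}}\le M^{-\gamma}\big\||h_{e'}|^{1+\gamma}\big\|_{\square_{\ell,p_0}}\le M^{-\gamma}. \]
By Theorem \ref{t4.1} or Theorem \ref{t3.1} with exponent $p_0$, replacing these $h_{e'}$ one at a time by $h_{e'}\one_{[|h_{e'}|\le M]}$ changes
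the term by at most $2mM^{-\gamma}$ in total.

Now fix the variables outside $e$. The product of the truncated factors is $M^{m-1}$ times a product of $r$ functions with values in $[-1,1]$,
one for each $i\in e$, which does not depend on $x_i$. Split each of these into its positive and negative parts, and write each part as an average
of indicator functions. This bounds the truncated term by $2^rM^{m-1}\ee$. Finally take $M=\ee^{-1/(m-1+\gamma)}$.
\end{proof}


\section{Proof of Theorem \ref{t3.2}}

The following notation is used here and in Section 6. Write $e=\{u,v\}$ and $R=[n]\setminus e$. For $j\in[n]$ let $N_j$ be the set of neighbours of
$j$ that lie in $R$. For $i\in R$ let $\sigma_i\in\{0,1,2\}$ be the number of neighbours of $i$ in $e$, so that $|N_i|\le\Delta-\sigma_i$. For
$\bx\in\bbx_R$ put
\begin{gather*}
W(\bx)=\prod_{e'\in\calg,\,e'\subseteq R}|f_{e'}(\bx_{e'})|,\\
A(\bx,s)=\prod_{i\in N_u}|f_{\{i,u\}}(x_i,s)|,\qquad B(\bx,t)=\prod_{i\in N_v}|f_{\{i,v\}}(x_i,t)|.
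\end{gather*}

Integrating first over $x_u$ and $x_v$, we obtain $|\Lambda_\calg(f)|\le\|f_e\|_{L_p\to L_q}\,Z$, where
\[ Z=\int W(\bx)\,\|A(\bx,\cdot)\|_{L_p}\|B(\bx,\cdot)\|_{L_p}\,d\bx. \]
By Subsection 2.3 we may assume that each $f_{e'}$ with $e'\ne e$ is tame with $\|f_{e'}\|_{\square_{\Delta\times\ell,p}}=1$, and we must show that
$\log Z\le0$.

Let $\xi_R$ have density proportional to the integrand of $Z$. Given $\xi_R$, let $\xi_u$ and $\xi_v$ be independent, with densities proportional
to $A(\xi_R,\cdot)^p$ and $B(\xi_R,\cdot)^p$. Set $w=\sum_{e'\ne e}\ave\log f_{e'}(\xi_{e'})$. The equality case of Proposition \ref{p2.1}(a), used
three times, gives
\begin{equation}\label{e5.1}
\log Z=w-D(R)-\frac1pD(u\,|\,R)-\frac1pD(v\,|\,R).
\end{equation}

Fix a linear order on $R$. For $j\in R$ let $S_j$ be the set of elements of $N_j$ that precede $j$, and let $S_u=N_u$ and $S_v=N_v$. Each edge other
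than $e$ has the form $\{i,j\}$ with $i\in S_j$ in exactly one way. Summing Lemma \ref{l2.3}(b), with $k=\Delta$, over all $j$ with
$S_j\ne\emptyset$, we get $p\ell w\le\ell D(u\,|\,R)+\ell D(v\,|\,R)+Q$, where
\[ Q=\sum_{j\in[n]}D(S_j)+\ell\sum_{j\in R,\,S_j\ne\emptyset}D(j\,|\,S_j). \]
By \eqref{e5.1}, it suffices to find an order for which $Q\le p\ell D(R)$. We give two bounds for $Q$.

First, take any order, and use \eqref{e2.1} together with $D(j\,|\,S_j)\le c_j$. A vertex $i\in R$ belongs to at most $\Delta-|S_i|$ of the sets
$S_j$. So the coefficient of $c_i$ is at most $\Delta$ if $S_i=\emptyset$, and at most $\ell+\Delta-1$ otherwise. Hence $Q\le(\ell+\Delta-1)D(R)$.

Second, order $R$ by the random times $T_i$. The second sum in the definition of $Q$ is always at most $D(R)$. By Lemma \ref{l2.2}, for $j\in R$
we have
\[ \ave\,D(S_j)=\int_0^1\ave\,D(N_j\cap R_t)\,dt\le\frac12\sum_{i\in N_j}\bar a_i(1), \]
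while $D(S_u)+D(S_v)\le\sum_{i\in R}\sigma_i\bar a_i(1)$. Since $\frac12|N_i|+\sigma_i\le\frac\Delta2+1$, it follows that
$\ave\,Q\le(\ell+\frac\Delta2+1)D(R)$.

By \eqref{e3.2}, one of the two bounds is at most $p\ell D(R)$, and the theorem follows. \qed


\section{Proof of Theorem \ref{t3.1}}

The orderings of Section 5 are wasteful at vertices with few earlier neighbours. Here each vertex of $R$ is made responsible for half of each of its
edges inside $R$, and it applies Lemma \ref{l2.3} to sets of neighbours of whichever size is most favourable.

The case $p=\infty$ follows from that of large finite $p$, so let $p<\infty$. As $p\ge2$, the hypothesis is preserved if $\Delta$ is replaced by
$\max\{\Delta,2\ell-1\}$. We may therefore assume that
\begin{equation}\label{e6.1}
\Delta\ge2\ell-1,\qquad p(\ell-1)\ge\Delta-1,\qquad p\ell\ge\Delta+1,
\end{equation}
the third inequality being a consequence of the second. In particular $\ell\le\Delta-1$. Set
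\[ \alpha=\frac\ell{\Delta-1}\le1\quad\text{and}\quad\alpha_0=\frac{\ell-1}{\Delta-1}. \]

\subsection{The distinguished edge}

For $\bs\in X_u^\ell$ let $\Phi(\bs)=\big|\int\prod_{\omega=1}^\ell f_e(s_\omega,t)\,dt\big|$. Since $\ell$ is even, we have
$\|\Phi\|_{L_\ell}=\|f_e\|_{\square_\ell}^\ell$. Apply H\"older's inequality in $x_v$ and expand the $\ell$-th power of the integral over $x_u$.
This gives $|\Lambda_\calg(f)|\le Z$, where
\[ Z=\int W(\bx)\,\|B(\bx,\cdot)\|_{L_{\ell'}}\Big(\int\Phi(\bs)\prod_{\omega=1}^\ell A(\bx,s_\omega)\,d\bs\Big)^{1/\ell}d\bx. \]
We will show that $Z\le\|\Phi\|_{L_\ell}^{1/\ell}\prod_{e'\ne e}\|f_{e'}\|_{\square_{\ell,p}}$ for every $\Phi\ge0$. By Subsection 2.3 we may assume
that $\Phi$ and the $f_{e'}$ are tame and that all these norms are $1$.

Let $\xi_R$ have density proportional to the integrand of $Z$. Given $\xi_R$, let $\xi_v\in X_v$ and $\eta\in X_u^\ell$ be independent, with
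densities proportional to $B(\xi_R,\cdot)^{\ell'}$ and $\Phi(\bs)\prod_\omega A(\xi_R,s_\omega)$. For $i\in N_j$ define
\[ w_{ij}=\ave\log f_{\{i,j\}}(\xi_i,\xi_j)\ \ (j\ne u),\qquad w_{iu}=\frac1\ell\sum_{\omega=1}^\ell\ave\log f_{\{i,u\}}(\xi_i,\eta_\omega), \]
and put
\[ w_j=\sum_{i\in N_j}w_{ij},\qquad w=w_u+w_v+\frac12\sum_{j\in R}w_j,\qquad\kappa=D(\eta\,|\,\xi_R)-\frac1\ell D(\eta)\ge0. \]
The equality case of Proposition \ref{p2.1}(a) gives
\[ \log Z=w-D(R)-\frac1{\ell'}D(v\,|\,R)+\frac1\ell\big(\ave\log\Phi(\eta)-D(\eta\,|\,\xi_R)\big). \]
The same proposition, applied to $\Phi^\ell$, gives $\ave\log\Phi(\eta)\le D(\eta)/\ell$. Hence $\log Z\le0$ will follow from
\begin{equation}\label{e6.2}
p\ell\,w\le p\ell\,D(R)+p(\ell-1)D(v\,|\,R)+p\kappa.
\end{equation}

\subsection{Averaging over sets of neighbours}

Set $d_j=\Delta$ if $j\in R$ and $\sigma_j=0$, and set $d_j=\Delta-1$ for all other $j\in[n]$. Then $|N_j|\le d_j$ and $\ell\le d_j$. Enlarge $N_j$
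to a set $N_j^*$ of size exactly $d_j$ by adding dummy symbols. Dummies are ignored in all entropies, so that $D(S)=D(S\cap N_j)$ and
$D(j\,|\,S)=D(j\,|\,S\cap N_j)$ for $S\subseteq N_j^*$, and we put $w_{ij}=0$ when $i$ is a dummy.

For $0\le h\le d_j$ let $\theta_j(h)$ be the average of $D(S)$ over the $h$-element subsets $S$ of $N_j^*$. For $j\ne u$ let $b_j(h)$ be the
corresponding average of $D(j\,|\,S)$. The functions $a_i$ and $\bar a_i$ are those of \eqref{e2.2} for the vector $\xi_R$.

The difference $\theta_j(h+1)-\theta_j(h)$ is the average of $D(i\,|\,S)$ over $h$-element sets $S\subseteq N_j^*$ and $i\in N_j^*\setminus S$. It
is nondecreasing in $h$ by Proposition \ref{p2.1}(b), so $\theta_j$ is convex. Let $\Bin(d,t)$ denote a binomial random variable with parameters $d$
and $t$. By Jensen's inequality and Lemma \ref{l2.2}, for $1\le h\le d_j$ we have
\begin{equation}\label{e6.3}
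\theta_j(h)\le\ave\,\theta_j\big(\Bin(d_j,h/d_j)\big)=\ave\,D(N_j\cap R_{h/d_j})\le\frac h{d_j}\sum_{i\in N_j}\bar a_i(h/d_j).
\end{equation}

Let $j\ne u$ and $1\le h\le\ell$. Average Lemma \ref{l2.3}(b), with $k=\ell$, over the $h$-element subsets of $N_j^*$. Using \eqref{e6.3} and
$h/d_j\le\alpha$, we get
\begin{equation}\label{e6.4}
p\ell\,w_j\le\frac{d_j}h\big(\theta_j(h)+\ell\,b_j(h)\big)\le\sum_{i\in N_j}\bar a_i(\alpha)+d_j\,\frac{\ell\,b_j(h)}h.
\end{equation}
For $j\in R$ we choose the best $h$. Thus, with $m_j=\min_{1\le h\le\ell}\ell\,b_j(h)/h$,
\begin{equation}\label{e6.5}
p\ell\,w_j\le\sum_{i\in N_j}\bar a_i(\alpha)+d_jm_j.
\end{equation}
For $j=v$ we take $h=\ell$. Since $b_v(\ell)\le D(v\,|\,R)$ and $d_v=\Delta-1\le p(\ell-1)$,
\begin{equation}\label{e6.6}
p\ell\,w_v\le\sum_{i\in N_v}\bar a_i(\alpha)+p(\ell-1)D(v\,|\,R).
\end{equation}
Finally, if $S\subseteq N_u^*$ has $\ell-1$ elements, then Lemma \ref{l2.3}(a) and Proposition \ref{p2.1}(b) give
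$p\ell\sum_{i\in S}w_{iu}\le D(S)+\kappa$. Averaging over $S$, and using \eqref{e6.3} and $d_u/(\ell-1)\le p$, we obtain
\begin{equation}\label{e6.7}
p\ell\,w_u\le\sum_{i\in N_u}\bar a_i(\alpha_0)+p\kappa.
\end{equation}

Add \eqref{e6.6}, \eqref{e6.7} and half the sum of \eqref{e6.5} over $j\in R$. The result is
\[ p\ell\,w\le\sum_{i\in R}\Big(Q_i+\frac{d_im_i}2\Big)+p(\ell-1)D(v\,|\,R)+p\kappa, \]
where
\[ Q_i=\Big(\frac{\Delta-\sigma_i}2+\one_{N_v}(i)\Big)\bar a_i(\alpha)+\one_{N_u}(i)\,\bar a_i(\alpha_0). \]
Recall that $D(R)=\sum_{i\in R}\bar a_i(1)$ and $p\ell\ge\Delta+1$. So \eqref{e6.2}, and with it the theorem, follows from the next claim.

\begin{claim}\label{c6.1}
For every $i\in R$ we have $Q_i+\frac12d_im_i\le(\Delta+1)\,\bar a_i(1)$.
\end{claim}

\subsection{Proof of Claim \ref{c6.1}}

Fix $i$ and drop it from the notation. Put $L=\Delta+1$ and $M=(\Delta+\sigma)/2$, so that $Q\le M\bar a(\alpha)$.

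The function $b$ is nonnegative and nondecreasing, so $b(h)\ge m\min\{1,h/\ell\}$ for all $0\le h\le d$. Conditioning only on the neighbours of $i$
in $R_t$, we see that
\[ a(t)\ge\ave\,b\big(\Bin(d,t)\big)\ge m\,\varphi(t),\quad\text{where }\varphi(t)=\ave\min\{1,\Bin(d,t)/\ell\}. \]
If $t$ is uniform in $[0,1]$, then $\Bin(d,t)$ is uniform in $\{0,\dots,d\}$. From this and from Jensen's inequality we get
\[ \int_0^1\varphi=1-\frac{\ell+1}{2(d+1)}\quad\text{and}\quad\varphi(t)\le\psi(t)\coloneqq\min\{1,dt/\ell\}. \]
Suppose that $\tau\colon[0,1]\to[0,L]$ satisfies $Q\le\int_0^1\tau a$. Then
\[ L\bar a(1)-Q\ge\int_0^1(L-\tau)a\ge m\int_0^1(L-\tau)\varphi\ge m\Big(L\int_0^1\varphi-\int_0^1\tau\psi\Big). \]
It is therefore enough to find such a $\tau$ for which
\[ \Gamma\coloneqq L\Big(1-\frac{\ell+1}{2(d+1)}\Big)-\int_0^1\tau\psi-\frac d2\ge0. \]
We will use that $\int_0^\beta\psi=\beta-\ell/(2d)$ for $\ell/d\le\beta\le1$, and that $\alpha\ge\ell/d$. Write $\delta=\Delta+1-2\ell$, which is
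a nonnegative integer by \eqref{e6.1}.
\medskip

\noindent\textit{Case 1: $M\ge L\alpha$.} Let $\beta=M/L\in[\alpha,1]$ and $\tau=L\one_{[0,\beta]}$. Then $Q\le M\bar a(\beta)=\int\tau a$, and
\[ \Gamma=\Big(L-M-\frac d2\Big)-\frac{L(d-\ell)}{2d(d+1)}. \]
The bracket equals $1$ if $\sigma\le1$, and $1/2$ if $\sigma=2$. The last fraction is at most $1/2$, since $L(d-\ell)\le(d+2)(d-2)\le d(d+1)$.
So $\Gamma\ge0$.
\medskip

\noindent\textit{Case 2: $M<L\alpha$ and $\sigma=0$.} Take $\tau=(M/\alpha)\one_{[0,\alpha]}$. Here $d=\Delta$ and $M=\Delta/2$, so
$\int\tau\psi=(\Delta+1)/4$ and
\[ \Gamma=\Delta+1-\frac{\ell+1}2-\frac{\Delta+1}4-\frac\Delta2=\frac\delta4\ge0. \]

\noindent\textit{Case 3: $M<L\alpha$, $\sigma\ge1$ and $(\sigma,\delta)\ne(2,0)$.} Again take $\tau=(M/\alpha)\one_{[0,\alpha]}$. Now $d=\Delta-1$
and $\alpha=\ell/d$, so $\int\tau\psi=M/2$, and $\Gamma$ equals
\begin{equation}\label{e6.8}
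(\Delta+1)\Big(1-\frac{\ell+1}{2\Delta}\Big)-\frac{\Delta+\sigma}4-\frac{\Delta-1}2=\frac{2-\sigma}4+\frac{\delta(\Delta+1)-3}{4\Delta}.
\end{equation}
Since $\Delta\ge3$, this is nonnegative if $\sigma=1$ or $\delta\ge1$.
\medskip

\noindent\textit{Case 4: $\sigma=2$ and $\delta=0$.} Here $L=2\ell$, $d=2\ell-2$, $M=\ell+\frac12$ and $\alpha_0=\frac12$. As $i\in N_u$, we have
$Q=(M-1)\bar a(\alpha)+\bar a(\frac12)=\int\tau a$ for
\[ \tau=\frac{M-1}\alpha\one_{[0,\alpha]}+2\cdot\one_{[0,1/2]}\le2\ell-1+\frac1\ell\le L. \]
Moreover $\int\tau\psi=\frac{M-1}2+\frac{\ell-1}{2\ell}=\frac M2-\frac1{2\ell}$. By the identity \eqref{e6.8},
\[ \Gamma=\frac1{2\ell}-\frac3{4(2\ell-1)}=\frac{\ell-2}{4\ell(2\ell-1)}\ge0. \]

The four cases cover all possibilities. This proves Claim \ref{c6.1} and Theorem \ref{t3.1}. \qed


\section{Proof of Theorem \ref{t4.1}}

Fix $\Delta$ and $\ell$, and put $c=1+(\Delta-1)/\ell$; note that $c\ge\Delta/\ell$. In all hypergraphs below, every vertex has at most $\Delta$
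neighbours. We first treat positive functions.

\begin{lem}\label{l7.1}
Let $\calh$ be $r$-uniform on a set $V\subseteq[n]$, let $\xi$ be a tame vector in $\bbx_V$, and let $g_e$ $(e\in\calh)$ be tame functions. Then
\[ \sum_{e\in\calh}\ave\log g_e(\xi_e)\le c^{r-1}D(V)+\sum_{e\in\calh}\log\|g_e\|_{\square_\ell}. \]
\end{lem}

\begin{proof}
We use induction on $r$. For $r=1$ we have $\|g_e\|_{\square_\ell}=\int g_e$, and the assertion follows from Proposition \ref{p2.1}(a) and (c).

Let $r\ge2$, and normalize so that $\|g_e\|_{\square_\ell}=1$ for every $e$. For $j\in V$ let $\calh_j$ be the set of edges whose largest vertex is
$j$, and let $S_j=\bigcup_{e\in\calh_j}(e\setminus\{j\})$. Fix $j$ with $\calh_j\ne\emptyset$. Write $S=S_j$, and let
$\eta=(\eta_1,\dots,\eta_\ell)$ consist of conditionally independent copies of $\xi_j$ given $\xi_S$.

Conditionally on $\eta$, apply the inductive hypothesis to the hypergraph $\{e\setminus\{j\}:e\in\calh_j\}$ on $S$ and to the functions $g_e^\eta$.
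Averaging over $\eta$ gives
\[ \ell\sum_{e\in\calh_j}\ave\log g_e(\xi_e)\le c^{r-2}D(\xi_S\,|\,\eta)+\sum_{e\in\calh_j}\ave\log\|g_e^\eta\|_{\square_\ell}. \]
By \eqref{e1.4} and Proposition \ref{p2.1}(a), each term of the last sum is at most $\ell^{1-r}D(\eta)$. Also
$|\calh_j|\le|S|\Delta^{r-2}\le|S|(c\ell)^{r-2}$. Since $0\le D(\eta)\le D(\eta\,|\,\xi_S)=\ell D(j\,|\,S)$, we obtain
\begin{align*}
\ell\sum_{e\in\calh_j}\ave\log g_e(\xi_e)&\le c^{r-2}\Big(D(S)+D(\eta\,|\,\xi_S)+\Big(\frac{|S|}\ell-1\Big)D(\eta)\Big)\\
&\le c^{r-2}\big(D(S_j)+\max\{\ell,|S_j|\}\,D(j\,|\,S_j)\big).
\end{align*}
Sum over all $j$ with $\calh_j\ne\emptyset$, and use \eqref{e2.1} and $D(j\,|\,S_j)\le c_j$. A vertex $i$ lies in at most $\Delta-|S_i|$ of the sets
$S_j$. As in Section 5, the total coefficient of $c_i$ is therefore at most $c^{r-2}(\ell+\Delta-1)=\ell c^{r-1}$, and the lemma follows.
\end{proof}

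For tame $f_e$, apply the lemma with $g_e=f_e^{c^{r-1}}$ and with $\xi$ of density proportional to $\prod_ef_e$. Since
$\log\Lambda_\calh(f)=\sum_e\ave\log f_e(\xi_e)-D(\xi)$, we get
\begin{equation}\label{e7.1}
\Lambda_\calh(f)\le\prod_{e\in\calh}\|f_e\|_{\square_{\ell,c^{r-1}}}.
\end{equation}
By Subsection 2.3 this holds for all nonnegative functions.

We now prove \eqref{e4.2} by induction on $r$; we may assume that $p<\infty$. For $r=1$ the integral factorizes and the assertion is clear. Let
$r\ge2$, fix $j\in e$, and let $\mathcal K$ be the set of all edges containing $j$. Put
\[ W=\prod_{e'\in\calh\setminus\mathcal K}f_{e'}\quad\text{and}\quad H=\int\prod_{e'\in\mathcal K}f_{e'}\,dx_j. \]
By H\"older's inequality, $|\Lambda_\calh(f)|\le\|W\|_{L_{\ell'}}\|H\|_{L_\ell}$. Condition \eqref{e4.1} says that $p\ge\ell'c^{r-1}$, so
\eqref{e7.1} applied to the functions $|f_{e'}|^{\ell'}$ gives
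\begin{equation}\label{e7.2}
\|W\|_{L_{\ell'}}\le\prod_{e'\in\calh\setminus\mathcal K}\|f_{e'}\|_{\square_{\ell,p}}.
\end{equation}

Next, expand $H^\ell$ using variables $\bs\in X_j^\ell$. For almost every $\bs$ the inductive hypothesis applies to the hypergraph
$\{e'\setminus\{j\}:e'\in\mathcal K\}$ and the functions $f_{e'}^{\bs}$. Hence
\[ \|H\|_{L_\ell}^\ell\le\int\|f_e^{\bs}\|_{\square_\ell}\prod_{e'\in\mathcal K\setminus\{e\}}\|f_{e'}^{\bs}\|_{\square_{\ell,p}}\,d\bs. \]
We apply H\"older's inequality with exponent $\ell^{r-1}$ for the first factor and $p\ell^{r-1}$ for each of the others. The reciprocals of these
exponents sum to at most $1$, because $|\mathcal K|\le\Delta^{r-1}\le(c\ell)^{r-1}$ and so
\[ 1+\frac{|\mathcal K|-1}p\le1+\frac{\ell^{r-1}}{\ell'}=1+\ell^{r-1}-\ell^{r-2}\le\ell^{r-1}. \]
By \eqref{e1.4}, applied to $f_e$ and to each $|f_{e'}|^p$, we conclude that
\[ \|H\|_{L_\ell}\le\|f_e\|_{\square_\ell}\prod_{e'\in\mathcal K\setminus\{e\}}\|f_{e'}\|_{\square_{\ell,p}}. \]
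Together with \eqref{e7.2}, this proves \eqref{e4.2}. \qed


\end{document}
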